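\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\newcommand{\ud}{u_\Delta}
\newcommand{\dd}{d_\Delta}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\interior}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\tikzset{ontop/.style={preaction={draw,white,line width=5pt},thick}}

\title{The Delta-unknotting number of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1990 Okada showed that the Casson invariant of a knot is a lower bound for the number of $\Delta$-moves needed to untie it. The bound was known to be attained by torus knots, positive pretzel knots and closed positive $3$-braids. We prove that it is attained by every positive knot and every almost positive knot. It follows that the $\Delta$-unknotting number is additive on connected sums of positive and negative knots. The proof also shows that any knot with $n$ crossings can be untied by at most $n^2/8$ moves, and the integer part of this bound is attained for every odd $n$.
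\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The $\Delta$-move is a local move on three strands introduced by Matveev \cite{mat} and by Murakami and Nakanishi \cite{mn}. Any knot $K$ can be untied by such moves, and the least number required is the $\Delta$-unknotting number $\ud(K)$. In Habiro's hierarchy of moves, which governs finite type invariants, it comes directly after the crossing change \cite{hab}. Like the ordinary unknotting number, $\ud$ is a minimum over all diagrams and is hard to compute. The basic lower bound is due to Okada \cite{ok}: one $\Delta$-move changes the Casson invariant $a_2$ by $\pm1$, so $\ud(K)\geq |a_2(K)|$.

In 1998 Nakamura, Nakanishi and Uchida \cite{nnu} proved that Okada's bound is an equality for torus knots, positive pretzel knots and closures of positive $3$-braids. All of these are positive knots, meaning that they have a diagram with only positive crossings. This leaves the problem of computing $\ud$ for positive knots in general. The most recent progress that we know of is by Baader and Lewark \cite{bl}. They estimate the Casson invariant of positive braid knots from below, and deduce that $\ud$ is quasi-additive, that is, additive up to a constant factor, on closures of positive and negative braids with a fixed number of strands. Here we solve the problem by showing that
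$$\ud(K)=a_2(K)\qquad\text{for every positive knot } K.$$
In particular, the quasi-additivity in \cite{bl} is exact additivity, and it holds for all positive and negative knots, with no assumption that they are braid closures on a bounded number of strands.

The argument is short. Trading crossing changes for $\Delta$-moves is the usual way to bound $\ud$ from above, and the difficulty is to waste no moves. Smoothing a crossing cuts the knot into two loops. We put one loop below the sphere of the diagram and the other above it. This is possible everywhere except at the $m$ crossings where the lower loop has to climb over the upper one. Two further strands pass through the sphere to join the loops, and changing the crossing amounts to leading one of them around the other. On a sphere, it can instead be led around each of the $m$ exceptional crossings in turn, and each of these detours is a single $\Delta$-move. When the crossings are changed in the order that makes the diagram descending, the moves correspond one to one with the terms of the Polyak--Viro formula for $a_2$ \cite{pv}. For a positive diagram all of those terms are $+1$.

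Since the count makes sense for any diagram, it has consequences beyond positive knots. We obtain the same formula for almost positive knots, the exact $\Delta$-distance between certain pairs of positive braid knots, and the bound $\ud(K)\leq\lfloor n^2/8\rfloor$ for all knots with $n$ crossings. The last of these strengthens the bound $|a_2(K)|\leq\lfloor n^2/8\rfloor$ of Polyak and Viro.

\section{Review of the \texorpdfstring{$\Delta$}{Delta}-unknotting number}

Knots are tame, lie in $S^3$, and are considered up to isotopy. Their diagrams are drawn on $S^2$.

A \emph{$\Delta$-move} takes a strand across a crossing, as in the third Reidemeister move, except that the moving strand passes \emph{over the overstrand} and \emph{under the understrand} of the crossing, see figure~\ref{fig:delta}. The move may be performed in any embedded ball. We put no condition on the orientations of the three strands, since each oriented version of the move can be realized by a single move of any other version \cite{mn}. The mirror image of a $\Delta$-move is again a $\Delta$-move.

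\begin{figure}[H]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[thick] (-0.65,0) to[out=90,in=270] (0,1.3);
\draw[ontop] (1,-1)--(-1,1);
\draw[ontop] (-1,-1)--(1,1);
\draw[ontop] (0,-1.3) to[out=90,in=270] (-0.65,0);
\end{scope}
\node at (1.9,0) {$\longleftrightarrow$};
\begin{scope}[xshift=3.8cm]
\draw[thick] (0,-1.3) to[out=90,in=270] (0.65,0);
\draw[ontop] (1,-1)--(-1,1);
\draw[ontop] (-1,-1)--(1,1);
\draw[ontop] (0.65,0) to[out=90,in=270] (0,1.3);
\end{scope}
\begin{scope}[xshift=9cm]
\draw[thick] (0,0.8) arc (90:180:0.8);
\draw[thick] (0,-0.8) arc (270:360:0.8);
\draw[ontop] (1,-1)--(-1,1);
\draw[ontop] (-1,-1)--(1,1);
\draw[ontop] (0.8,0) arc (0:90:0.8);
\draw[ontop] (-0.8,0) arc (180:270:0.8);
\node at (1.2,1.15) {$\alpha$};
\node at (-1.2,1.15) {$\beta$};
\node at (1.05,0) {$\gamma$};
\end{scope}
\end{tikzpicture}
\caption{A $\Delta$-move (left), and the belt $\gamma$ of a crossing (right)}
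\label{fig:delta}
\end{figure}

\begin{defn}
The $\Delta$-distance $\dd(K,K')$ is the least number of $\Delta$-moves that transform $K$ into $K'$. The $\Delta$-unknotting number $\ud(K)$ is the $\Delta$-distance from $K$ to the unknot.
\end{defn}

The two positions of the moving strand together form a circle, so the move can be described as a band sum. Take a small ball $Z$ around a crossing, with the ends of the overstrand $\alpha$ and of the understrand $\beta$ on its equator. Let $\gamma\subset\partial Z$ be the equator, perturbed so that it runs above both ends of $\alpha$ and below both ends of $\beta$. A \emph{crossing ball} for a knot $K$ is an embedded copy of $Z$ that meets $K$ exactly in the copies of $\alpha$ and $\beta$. Its \emph{belt} is the copy of $\gamma$, or any curve isotopic to it in $\partial Z\setminus K$. The next lemma is a form of the familiar description of the $\Delta$-move as a band sum with the Borromean rings, compare \cite{mn, hab}.

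\begin{lem}\label{lem:belt}
Let $Z$ be a crossing ball for $K$ with belt $\gamma$. Let $b$ be an embedded band that has one end on $K\setminus Z$, has the other end on $\gamma$, and is otherwise disjoint from $K\cup Z$. Then the band sum of $K$ and $\gamma$ along $b$ differs from $K$ by one $\Delta$-move.
\end{lem}

\begin{proof}
Pull $K$ along $b$ until it runs along the arc $\gamma'=b\cap\gamma$. The band sum is now obtained by replacing $\gamma'$ with the complementary arc of $\gamma$. An ambient isotopy that is supported near $\gamma$ and preserves $Z$ and $\gamma$ carries $\gamma'$ to any other subarc of $\gamma$. So we may assume that $\gamma'$ is the left half of $\gamma$ in figure~\ref{fig:delta}. A thin regular neighbourhood of $Z$ then meets the knot in $\alpha$, $\beta$ and $\gamma'$, prolonged by six radial segments. This is the first tangle in figure~\ref{fig:delta}, and replacing $\gamma'$ with the right half of $\gamma$ gives the second.
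\end{proof}

\section{Review of the Casson invariant}

The \emph{Casson invariant} $a_2(K)$ is the coefficient of $z^2$ in the Conway polynomial of $K$. It vanishes on the unknot, is additive under connected sum, and is unchanged by taking the mirror image.

Write $\epsilon(c)=\pm1$ for the sign of a crossing $c$ in an oriented diagram of $K$. Let $K'$ be the knot obtained by changing $c$, and let $A\cup B$ be the two-component link obtained by the oriented smoothing of $c$. The Conway skein relation gives
\begin{equation}\label{eq:skein}
a_2(K)-a_2(K')=\epsilon(c)\lk(A,B)=\sum_{d}\epsilon(c)\epsilon(d),
\end{equation}
where $d$ runs over the crossings at which $A$ passes over $B$. The effect of a $\Delta$-move is described by the following theorem.

\begin{thm}[Okada \cite{ok}]\label{thm:okada}
If $K$ and $K'$ differ by one $\Delta$-move, then $a_2(K)-a_2(K')=\pm1$. Consequently $\dd(K,K')\geq|a_2(K)-a_2(K')|$ for any two knots.
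\end{thm}

A \emph{based diagram} is an oriented knot diagram with a base point away from the crossings. Travelling once around the knot from the base point, we meet each crossing $c$ twice: at its overpass $O_c$ and at its underpass $U_c$. We write $<$ for the order in which these passages occur. A crossing is \emph{descending} if $O_c<U_c$, and \emph{ascending} otherwise. A diagram whose crossings are all descending represents the unknot.

\begin{defn}
A Casson pair of a based diagram $D$ is an ordered pair of crossings $(c,d)$ such that
$$U_c<O_d<O_c<U_d.$$
The set of Casson pairs of $D$ is denoted by $P(D)$.
\end{defn}

The first member of a Casson pair is always ascending and the second is always descending. The formula of Polyak and Viro \cite{pv} states that
\begin{equation}\label{eq:pv}
a_2(K)=\sum_{(c,d)\in P(D)}\epsilon(c)\epsilon(d)
\end{equation}
for every based diagram $D$ of $K$. The induction in the next section also verifies this formula in our conventions.

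\begin{ex}\label{ex:torus}
For a suitable base point, the standard positive diagram of the torus knot $T(2,5)$ is traversed in the order
$$U_1\,O_2\,U_3\,O_4\,U_5\,O_1\,U_2\,O_3\,U_4\,O_5.$$
Its Casson pairs are $(1,2)$, $(1,4)$ and $(3,4)$, so $a_2=3$. For $T(2,n)$ with $n$ odd, the Casson pairs are the $(i,j)$ with $i$ odd, $j$ even and $i<j$. There are $(n^2-1)/8$ of them.
\end{ex}

\section{From crossing changes to \texorpdfstring{$\Delta$}{Delta}-moves}

We can now state the main result.

\begin{thm}\label{thm:main}
For every based diagram $D$ of a knot $K$,
$$|a_2(K)|\leq\ud(K)\leq|P(D)|.$$
If $K$ is a positive knot, then $\ud(K)=a_2(K)$.
\end{thm}

There are two steps. Proposition~\ref{prop:change} realizes a crossing change with one $\Delta$-move for each term of the sum \eqref{eq:skein}. We then apply it to the ascending crossings of $D$, in the order in which they are met, and check that each Casson pair is used exactly once.

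\begin{prop}\label{prop:change}
Let $c$ be a crossing in a diagram of $K$, let $K'$ be the knot obtained by changing $c$, and let $A$ and $B$ be the components of the oriented smoothing at $c$, in either order. If $A$ passes over $B$ at exactly $m$ crossings of the smoothed diagram, then $\dd(K,K')\leq m$.
\end{prop}

\begin{proof}
We work in $S^2\times\mathbb{R}\subset S^3$, where $S^2$ is the sphere of the diagram and $\mathbb{R}$ measures height. Choose disjoint small closed discs $E_1,\dots,E_m\subset S^2$ around the crossings where $A$ passes over $B$, and let
$$\Sigma=S^2\setminus\interior(E_1\cup\dots\cup E_m).$$

We first put the knot in a convenient position. At every crossing between $A$ and $B$ that lies in $\Sigma$, the overstrand belongs to $B$. So the smoothed diagram has a lift in which all of $B$ has height greater than $1$, and the part of $A$ over $\Sigma$ has negative height. Over each $E_i$, the strand of $A$ enters at negative height, climbs over the strand of $B$, and returns to negative height.

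The knots $K$ and $K'$ are obtained from $A\cup B$ by attaching a half-twisted band over a small neighbourhood of $c$. The two bands have the same core and opposite half twists, so they differ by one full twist. The core rises from $A$ to $B$. After an isotopy supported over a neighbourhood of $c$, the band for $K$ crosses $S^2\times[0,1]$ as a vertical rectangle. Then
$$K\cap(\Sigma\times[0,1])=\{p,q\}\times[0,1]$$
for two nearby points $p$ and $q$ in the interior of $\Sigma$, and $K'$ is obtained by putting a full twist in these two strands.

For a loop $\lambda\colon[0,1]\to\Sigma\setminus\{q\}$ based at $p$, let $K_\lambda$ be the knot obtained from $K$ by replacing $\{p\}\times[0,1]$ with the graph
$$\{(\lambda(t),t):0\leq t\leq1\}.$$
Such a graph is always embedded and disjoint from the rest of $K$. Hence a based homotopy of $\lambda$ in $\Sigma\setminus\{q\}$ induces an isotopy of $K_\lambda$. The constant loop gives $K$. A full twist of two strands is the braid in which one strand goes once around the other, so $K'=K_\mu$, where $\mu$ is a small simple loop around $q$ with the appropriate orientation.

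Since $S^2\setminus\{q\}$ is a plane, $\Sigma\setminus\{q\}$ is a plane with $m$ holes, and in this plane $\mu$ surrounds all of the holes. After renumbering the discs we therefore have
\begin{equation}\label{eq:lasso}
\mu\simeq\lambda_1\lambda_2\cdots\lambda_m \qquad\text{in }\Sigma\setminus\{q\},
\end{equation}
where $\lambda_i$ follows an embedded arc $\tau_i$ from $p$ to $\partial E_i$, goes once around $\partial E_i$, and returns along $\tau_i$. Each $\tau_i$ meets $\partial\Sigma$ only at its endpoint, see figure~\ref{fig:lasso}.

\begin{figure}[H]
\centering
\begin{tikzpicture}
\draw[thick,dashed] (-0.7,0) circle (0.7);
\fill (-0.7,0) circle (1.6pt) node[left] {$q$};
\node at (-1.7,0) {$\mu$};
\draw[thick] (0,0)--(3.2,1.3);
\draw[thick] (0,0)--(3.6,0);
\draw[thick] (0,0)--(3.2,-1.3);
\draw[thick,fill=gray!20] (3.2,1.3) circle (0.45);
\draw[thick,fill=gray!20] (3.6,0) circle (0.45);
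\draw[thick,fill=gray!20] (3.2,-1.3) circle (0.45);
\node at (3.2,1.3) {$E_1$};
\node at (3.6,0) {$E_2$};
\node at (3.2,-1.3) {$E_3$};
\node at (1.7,0.95) {$\tau_1$};
\node at (2.2,0.2) {$\tau_2$};
\node at (1.7,-0.98) {$\tau_3$};
\fill (0,0) circle (1.6pt);
\node at (0.2,0.38) {$p$};
\end{tikzpicture}
\caption{On the sphere, a loop around $q$ is also a loop around all of the discs $E_i$}
\label{fig:lasso}
\end{figure}

Set $K_i=K_{\lambda_1\cdots\lambda_i}$, so that $K_0=K$ and $K_m=K'$ by \eqref{eq:lasso}. It remains to show that $K_{i-1}$ and $K_i$ differ by one $\Delta$-move. Parametrize both loops so that $\lambda_1\cdots\lambda_{i-1}$ is traversed during $[0,\frac12]$. During $[\frac12,1]$, the loop for $K_{i-1}$ rests at $p$, while the loop for $K_i$ traverses $\lambda_i$.

Let $Z_i=E_i\times[-R,R]$ with $R$ large. The loops $\lambda_1,\dots,\lambda_{i-1}$ avoid $E_i$, so $Z_i$ meets $K_{i-1}$ only in the two strands of the crossing in $E_i$, and it is a crossing ball. The overstrand belongs to $A$ and has both ends below height $0$. The understrand belongs to $B$ and has both ends above height $1$. Therefore any essential simple closed curve in the annulus $\partial E_i\times[0,1]$ runs above the ends of the overstrand and below the ends of the understrand, and is a belt of $Z_i$.

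The graph of $\lambda_i$ consists of an outgoing arc over $\tau_i$, one turn of a helix on $\partial E_i\times[\frac12,1]$, and a returning arc over $\tau_i$. Let $\gamma_i$ be the union of the helix and the vertical segment joining its endpoints. This is a belt of $Z_i$. Let $b_i$ be the part of $\tau_i\times[\frac12,1]$ that lies between the outgoing and returning arcs. It is a band whose ends are $\{p\}\times[\frac12,1]\subset K_{i-1}$ and the vertical segment of $\gamma_i$, and it is otherwise disjoint from $K_{i-1}\cup Z_i$. The band sum of $K_{i-1}$ and $\gamma_i$ along $b_i$ is exactly $K_i$, so lemma~\ref{lem:belt} finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
The lower bound is theorem~\ref{thm:okada}. We prove the upper bound, together with \eqref{eq:pv}, by induction on the number of ascending crossings of $D$. If there are none, then $K$ is the unknot and $P(D)$ is empty.

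Otherwise, let $c$ be the ascending crossing whose underpass comes first. Smooth $c$, let $A$ be the component that runs from $U_c$ to $O_c$, and let $B$ be the component containing the base point. The component $A$ passes over $B$ at a crossing $d$ if and only if $U_c<O_d<O_c$ and one of
$$U_d<U_c\qquad\text{or}\qquad O_c<U_d$$
holds. The first alternative would make $d$ an ascending crossing whose underpass precedes $U_c$, so it cannot occur. Thus the crossings where $A$ passes over $B$ are precisely the crossings $d$ with $(c,d)\in P(D)$. Call them $d_1,\dots,d_m$.

Let $D'$ be obtained by changing $c$, and let $K'$ be its knot. The Casson pairs that do not involve $c$ are the same in $D$ and in $D'$. In $D$, the crossing $c$ is ascending, so it occurs only in the pairs $(c,d_j)$. In $D'$ it is descending, so it could occur only as the second member of a pair. That would require an ascending crossing whose underpass precedes both passages through $c$, and there is none. Hence
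$$P(D)=P(D')\sqcup\{(c,d_1),\dots,(c,d_m)\}.$$
The diagram $D'$ has one ascending crossing fewer than $D$. Proposition~\ref{prop:change} and the induction hypothesis give
$$\ud(K)\leq\dd(K,K')+\ud(K')\leq m+|P(D')|=|P(D)|,$$
and \eqref{eq:pv} for $D$ follows from \eqref{eq:pv} for $D'$ and \eqref{eq:skein}.

Finally, if $D$ is a positive diagram, then every term in \eqref{eq:pv} equals $1$. So $a_2(K)=|P(D)|$, and the two bounds on $\ud(K)$ agree.
\end{proof}

\begin{remark}
The proof produces an explicit shortest sequence of $\Delta$-moves from any positive diagram and any base point. The diagram need not be minimal, and the intermediate knots are not required to be positive.
\end{remark}

\section{Additivity and other consequences}

Positivity was used only to know the signs of the terms in \eqref{eq:pv}, and a weaker hypothesis is enough for that. Recall that an \emph{almost positive} knot has a diagram with exactly one negative crossing.

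\begin{cor}\label{cor:almost}
Suppose that $K$ has a diagram containing an arc that has no underpasses and passes over every negative crossing. Then $\ud(K)=a_2(K)$. In particular, this holds for all almost positive knots.
\end{cor}

\begin{proof}
Put the base point at the start of the arc. The overpass of each negative crossing then precedes every underpass of the diagram. In a Casson pair $(c,d)$ both overpasses come after $U_c$, so both $c$ and $d$ are positive. By \eqref{eq:pv} we get $a_2(K)=|P(D)|$, and theorem~\ref{thm:main} applies.
\end{proof}

A \emph{negative} knot is the mirror image of a positive knot. The next corollary sharpens and extends the quasi-additivity theorem of \cite{bl}.

\begin{cor}\label{cor:add}
If each of the knots $K_1,\dots,K_r$ is positive or negative, then
$$\ud(K_1\#\cdots\#K_r)=\ud(K_1)+\dots+\ud(K_r).$$
The same is true if each $K_i$ or its mirror image satisfies the hypothesis of corollary~\ref{cor:almost}.
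\end{cor}

\begin{proof}
Both $\ud$ and $a_2$ are unchanged by taking mirror images, so $\ud(K_i)=a_2(K_i)$ for every $i$. The connected sum $K$ can be untied one summand at a time. Therefore
$$\ud(K)\leq\sum_i\ud(K_i)=\sum_i a_2(K_i)=a_2(K)\leq\ud(K).\qedhere$$
\end{proof}

\begin{remark}
The analogous statement for the ordinary unknotting number is false. Brittenham and Hermiller \cite{bh} showed that the connected sum of $T(2,7)$ and its mirror image can be untied with five crossing changes, although each summand needs three. Our argument says nothing about sums whose summands have Casson invariants of opposite signs, so it does not decide whether $\ud$ is quasi-additive on all knots.
\end{remark}

Proposition~\ref{prop:change} also determines some distances between nontrivial knots. We write $\widehat{\beta}$ for the closure of a braid $\beta$.

\begin{cor}\label{cor:dist}
The equality $\dd(K,K')=a_2(K)-a_2(K')$ holds in each of the following cases.
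\begin{enumerate}
\item The knot $K'$ is obtained by changing one crossing in a positive diagram of $K$.
\item There are a positive braid $\beta$ and a positive pure braid $\pi$ with $K=\widehat{\beta\pi}$ and $K'=\widehat{\beta}$.
\end{enumerate}
In particular, for coprime positive integers $p,q$ and any $k\geq0$,
$$\dd\bigl(T(p,q+kp),\,T(p,q)\bigr)=\frac{kp\,(2q+kp)(p^2-1)}{24}.$$
\end{cor}

\begin{proof}
In case (1), the number $m$ in proposition~\ref{prop:change} equals $a_2(K)-a_2(K')$ by \eqref{eq:skein}. So the upper bound of the proposition meets the lower bound of theorem~\ref{thm:okada}.

In case (2), a nonempty positive word for $\pi$ is a non-reduced word for the identity permutation. By Tits' solution of the word problem in Coxeter groups \cite[Theorem 3.3.1]{bb}, braid relations transform any non-reduced word into one containing the square of a generator. Deleting this square changes one crossing in a positive diagram, and leaves a shorter positive pure braid. Repeating this until $\pi$ is trivial, and adding up the equalities from (1), we obtain $\dd(K,K')\leq a_2(K)-a_2(K')$. Theorem~\ref{thm:okada} gives the reverse inequality.

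For the last statement, take $\pi$ to be $k$ full twists on $p$ strands and use the standard value $a_2(T(p,q))=(p^2-1)(q^2-1)/24$.
\end{proof}

We end with a bound that holds for all knots. The count of pairs in its proof is the one that Polyak and Viro use to bound $|a_2|$ in \cite{pv}.

\begin{cor}\label{cor:crossing}
If $K$ has a diagram with $n$ crossings, then $\ud(K)\leq\lfloor n^2/8\rfloor$. For odd $n$, equality holds for the torus knot $T(2,n)$.
\end{cor}

\begin{proof}
Choose a base point on the diagram $D$, and let $k$ be the number of ascending crossings. Changing every crossing gives a based diagram $\overline{D}$ of the mirror image. Each element of $P(D)$ and each element of $P(\overline{D})$ consists of one ascending and one descending crossing of $D$. The ascending one is met first in the former case, and the descending one is met first in the latter. No unordered pair of crossings is therefore counted twice, and theorem~\ref{thm:main} gives
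$$2\,\ud(K)\leq|P(D)|+|P(\overline{D})|\leq k(n-k)\leq\frac{n^2}{4}.$$
For odd $n$, example~\ref{ex:torus} and theorem~\ref{thm:main} give $\ud(T(2,n))=(n^2-1)/8=\lfloor n^2/8\rfloor$.
\end{proof}

\end{document}
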